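\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ee}{\varepsilon}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\Ql}{\overline{\Q}_\ell}
\DeclareMathOperator{\Fr}{Fr}

\title[Reducibility of random polynomials of bounded degree]{Optimal Bounds for the Reducibility of Random Polynomials of Bounded Degree}
\author{Claude}
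\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a monic polynomial of degree $d$ whose coefficients are chosen independently and uniformly from arbitrary sets of $H$ integers. Pham and Xu showed that $f$ is reducible with probability $O_d(\tau_0/H)$, where $\tau_0$ is the mean number of divisors of the constant coefficient. For $d\ge 9$ we improve this to $O_d(1/H+\tau_0/H^{4/3})$. This gives the optimal bound $O_d(1/H)$ whenever the constant coefficient has size $H^{O(1)}$, a statement which is false for $d=2,3$. We also give a criterion that does not involve divisors and determines the Galois group. It allows dependent coefficients of size up to $\exp(o(\sqrt H))$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f(x)=x^d+a_{d-1}x^{d-1}+\dots+a_0$ have random integer coefficients. One expects $f$ to be irreducible with high probability in two regimes. In the first, the law of the coefficients is fixed and $d$ grows; see \cite{BKK,Kogler} for recent results. In the second, $d$ is fixed and the coefficients range over larger and larger sets. This paper concerns the second regime, with no structure assumed on those sets.

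\subsection{Background}
Coefficients that are independent and uniform in $[-H,H]$ are well understood. Van der Waerden \cite{vdW} showed that $f$ is usually irreducible, and Chela \cite{Chela} proved that for $d\ge3$ the probability of reducibility is asymptotic to $C_d/H$. Gallagher \cite{Gal73} bounded the probability that the Galois group is not $S_d$ by $O(H^{-1/2}\log H)$, and Cohen \cite{Cohen} extended his bound to polynomial families. Bhargava \cite{Bh} obtained the optimal bound $O(1/H)$, and O'Dorney \cite{OD} has recently done so with certain coefficients prescribed. In all these results the random parameters fill out intervals.

A different method, due to Rivin \cite{Rivin}, starts from the fact that the constant coefficient of a factor divides $a_0$. Bary-Soroker and Kozma \cite{BK} and Chern \cite{Chern} applied it to coefficient sets satisfying congruence conditions. Pham and Xu \cite{PX} removed those conditions. We use the following terminology to state their result and ours.

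\begin{definition}
An integer-valued random variable is \emph{$H$-spread} if it takes no value with probability greater than $1/H$. We put $\tau_0=\E[\tau(a_0)\mathbf 1_{a_0\ne0}]$, where $\tau(n)$ is the number of positive divisors of $n$.
\end{definition}

Suppose that $a_1,\dots,a_{d-1}$ are polynomial functions of $a_0$ and of further independent $H$-spread variables. Under a non-degeneracy condition, the main theorem of Pham and Xu \cite[Theorem 2.3]{PX} gives
\begin{equation}\label{eq:PX}
\P(f\text{ is reducible})\le \P(a_0=0)+O(\tau_0/H).
\end{equation}
To our knowledge this is the best previous bound for arbitrary coefficient sets. The factor $\tau_0$ has two drawbacks. It can be as large as $\exp(c\log H/\log\log H)$ for coefficients of size $H^{O(1)}$, so \eqref{eq:PX} misses Chela's order of magnitude. It can also make \eqref{eq:PX} trivial once the coefficients reach size $H^{C\log\log H}$. We address both.

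\subsection{Main Result}
Our main theorem removes the divisor function from the term of order $1/H$.

\begin{theorem}\label{thm:main}
Let $d\ge9$, and let $a_0,\dots,a_{d-1}$ be independent and $H$-spread. Then
\[
\P(f\text{ is reducible over }\Z)\ll_d \frac1H+\frac{\tau_0}{H^{4/3}}.
\]
In particular, this probability is $O_d(1/H)$ if $|a_0|\le H^{\frac25\log\log H}$.
\end{theorem}

Nothing is assumed about the size of $a_1,\dots,a_{d-1}$. The order $1/H$ is best possible by Chela's theorem. For $d\ge9$, Theorem~\ref{thm:main} removes the factor $(\log H)^{C(P)}$ from \cite[Theorem 1.1(1)]{PX}, where $a_0$ runs over the values of a polynomial $P$. Some lower bound on $d$ is needed, and Chela's condition $d\ge3$ is not enough: Proposition~\ref{prop:small} gives counterexamples for $d=2$ and $d=3$.

Only a few of the coefficients have to be random. The others may have any joint law.

\begin{theorem}\label{thm:few}
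Let $I\subset\{1,\dots,d-1\}$ satisfy $\gcd(\{d\}\cup I)=1$, and put $s=|I|$. Suppose that, conditionally on $(a_j)_{j\notin I}$, the coefficients $a_i$ with $i\in I$ are independent and $H$-spread.
\begin{enumerate}
\item If $s\ge9$, then
\[
\P(f\text{ is reducible over }\Z)\le\P(a_0=0)+O_d\Big(\frac1H+\frac{\tau_0}{H^{4/3}}\Big).
\]
\item If $5\le s\le 8$ and $0<\ee<1/2$, then
\[
\P(f\text{ is reducible over }\Z)\le\P(a_0=0)+O_{d,\ee}\Big(\frac{\tau_0^{\theta_s+\ee}}H+\frac{\tau_0}{H^{4/3}}\Big),
\]
where $(\theta_5,\theta_6,\theta_7,\theta_8)=(\frac7{22},\frac16,\frac1{12},0)$.
\end{enumerate}
\end{theorem}

The gcd condition is that of \cite[Theorem 1.2]{PX}. No such improvement is possible with one random coefficient, since $x^d+a_1x+a_0$ is reducible for $a_1=-r^{d-1}-a_0/r$ whenever $r\mid a_0$.

The next theorem dispenses with divisors, at the price of slower decay. It holds in every degree $d\ge2$, and it replaces the non-degeneracy condition of \cite{PX} by conditions on the generic Galois group and the discriminant.

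\begin{theorem}\label{thm:galois}
Let $F\in\Z[t_1,\dots,t_m][x]$ be monic of degree $d\ge2$ in $x$, with Galois group $S_d$ over $\Q(t_1,\dots,t_m)$. Suppose that its discriminant has an irreducible factor of odd multiplicity that involves at least two of the variables. Let $t_1,\dots,t_m$ be independent, $H$-spread and supported in $[-M,M]$, where $M\ge3$. Then
\[
\P\big(F(t,x)\text{ has Galois group }S_d\text{ over }\Q\big)\ge 1-O_F\Big(\frac{\log M}{\sqrt H}\Big).
\]
In particular, this holds for $f$ if $a_0,\dots,a_{d-1}$ are independent, $H$-spread and supported in $[-M,M]$.
\end{theorem}

Thus Gallagher's bound holds for arbitrary sets of $H$ integers of size $H^{O(1)}$, and $f$ is irreducible with high probability as long as $\log M=o(\sqrt H)$. The family $x^2-t_1-t_2$ with $t_1,t_2$ uniform in $[1,H]$ shows that the exponent $1/2$ is optimal in this generality. A version for other Galois groups is stated as Theorem~\ref{thm:general}.

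The ideal statement would be the bound $O_d(1/H)$ in Theorem~\ref{thm:main} for all $d\ge4$, with no restriction on $a_0$. We do not prove this. For $4\le d\le8$ we cannot decide it even when $|a_0|\le H^{O(1)}$. Remark~\ref{rem:height} discusses the restriction on size.

\subsection{Strategy}
The proof of \eqref{eq:PX} is a union bound, in which each divisor of $a_0$ contributes $O(1/H)$. We show that, on average, the divisors contribute much less. For factors of degree between $2$ and $d-2$, each divisor defines a hypersurface in coefficient space. By studying these hypersurfaces near polynomials with a double root, we show that they generically have no additive structure. The Elekes--Szab\'o type theorem of Raz, Sharir and de Zeeuw \cite{RSZ} then saves a factor $H^{1/3}$.

For linear factors the hypersurfaces are hyperplanes, and any one of them can contribute $1/H$. Here we split $f$ into two independent parts, so that a root is a crossing of two random graphs in the plane. The cutting theorem of Sharir and Zahl \cite{SZ} limits the number of points that either graph passes through with large probability. With four coefficients in one part and five in the other, the resulting series converges.

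For Theorem~\ref{thm:galois} we use a second moment sieve with primes of size about $\sqrt H\log M$. As in Gallagher's larger sieve \cite{Gal71}, an $H$-spread variable remains spread out modulo a typical product of two such primes. This suffices for cancellation in bilinear sums of characters of Frobenius.

\subsection{Organization of the Paper}
Section~\ref{sec:factors} contains the estimates for factors with a prescribed constant coefficient. In Section~\ref{sec:criterion} we state and prove the general criterion for Galois groups. In Section~\ref{sec:models} we deduce the three theorems above and give the examples of small degree.

\subsection{Notation}
Both $X\ll Y$ and $X=O(Y)$ mean $|X|\le CY$, where $C$ depends only on the subscripts shown in the statement being proved. We may and do assume that $H$ is a positive integer. We use the Schwartz--Zippel lemma in the following form (see \cite[Lemma 2.4]{PX}): a nonzero polynomial of degree $D$ in independent $H$-spread variables vanishes with probability at most $D/H$.

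\section{Factors with a prescribed constant coefficient}\label{sec:factors}

Throughout this section, $I\subset\{0,\dots,d-1\}$ has $s$ elements. In probabilistic statements the $a_i$, $i\in I$, are independent and uniform on sets $A_i\subset\Z$ of size $H$.

\subsection{Linear factors}
We start from the following incidence bound of Sharir and Zahl.

\begin{lemma}\label{lem:incidence}
The number of incidences between $m$ points of $\R^2$ and the graphs of $n$ distinct real polynomials of degree less than $d$ is $O_{d,\ee}(m^{2/3}n^{2/3}+m+n^{3/2+\ee})$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.1]{SZ}, any $n$ algebraic plane curves of degree at most $d$, no two sharing a component, can be cut into $O_{d,\ee}(n^{3/2+\ee})$ arcs such that any two arcs meet at most once. Apply this to the graphs. Following Sz\'ekely \cite{Sze}, join consecutive points along each arc. This draws a simple graph on $m$ vertices with at most $dn^2$ crossings. By the crossing lemma it has $O(m^{2/3}n^{2/3}+m)$ edges. The number of incidences exceeds the number of edges by at most the number of arcs and cut points.
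\end{proof}

Put
\[
\gamma_s=\frac{3s-4}{5s-4},\qquad\text{so that}\qquad(\gamma_2,\gamma_3,\gamma_4,\gamma_5)=\Big(\frac13,\frac5{11},\frac12,\frac{11}{21}\Big).
\]
The exponent in the next lemma is that of \cite[Theorem 1.3]{SZ}. That theorem would lose a factor $H^\ee$, which we cannot afford. We avoid the loss by cutting the product set into boxes, a device used for instance in \cite{SdZ}.

\begin{lemma}\label{lem:rich}
Let $s\ge2$, and let $\mathcal Q$ be a set of $m$ points $(r,c)\in\R^2$ with $r\ne0$, where $H\le m\le H^{5s/4}$. Then
\[
\sum_{(r,c)\in\mathcal Q}\P\Big(\sum_{i\in I}a_ir^i=c\Big)\ll_{d,\ee}(m/H)^{1-\gamma_s+\ee}.
\]
\end{lemma}

\begin{proof}
Put $y=m/H$, $L=y^{4/(5s-4)}$ and $T=\lceil H/L\rceil$. Then $1\le L\le H$ and $H\le TL\le 2H$. Split each $A_i$ into $T$ blocks of consecutive elements, each of size at most $2L$. This splits $\prod_i A_i$ into $T^s$ boxes.

For fixed $(r,c)\in\mathcal Q$, at most $sT^{s-1}$ boxes contain a solution of $\sum_i a_ir^i=c$. To see this, number the blocks of $A_i$ in increasing order of $a_ir^i$. When all $s$ block numbers increase by one, the sum $\sum_i a_ir^i$ strictly increases. So each line of direction $(1,\dots,1)$ in $\{1,\dots,T\}^s$ contains at most one such box, and there are at most $sT^{s-1}$ of these lines.

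Let $m_\omega$ be the number of points of $\mathcal Q$ that have a solution in the box $\omega$. Then $\sum_\omega m_\omega\ll mT^{s-1}$, and H\"older's inequality gives $\sum_\omega m_\omega^{2/3}\ll m^{2/3}T^{s-2/3}$. Each box defines at most $(2L)^s$ distinct polynomials $\sum_i a_ix^i$. Applying Lemma~\ref{lem:incidence} in each box, we find that the sum to be estimated is
\[
\ll H^{-s}\big(m^{2/3}T^{s-2/3}L^{2s/3}+mT^{s-1}+T^sL^{3s/2+\ee}\big)
\ll y^{2/3}L^{(2-s)/3}+yL^{1-s}+L^{s/2+\ee}.
\]
Each of the last three terms is at most $y^{2s/(5s-4)+\ee}=y^{1-\gamma_s+\ee}$.
\end{proof}

\begin{proposition}\label{prop:linear}
Let $R$ be a finite set of nonzero real numbers, let $c_r\in\R$ for $r\in R$, and put
\[
S=\sum_{r\in R}\P\Big(\sum_{i\in I}a_ir^i=c_r\Big).
\]
If $s\ge9$, then $S\ll_d H^{-1}+|R|H^{-3}$. If $5\le s\le8$, then $S\ll_{d,\ee}|R|^{\theta_s+\ee}H^{-1}+|R|H^{-3/2}$.
\end{proposition}

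\begin{proof}
We may assume that $R\neq\emptyset$. By conditioning on surplus variables we may also assume that $s\le9$. Split $I$ into sets $I_1,I_2$ of sizes $\lfloor s/2\rfloor,\lceil s/2\rceil$, and write $\gamma=\gamma_{|I_1|}$, $\gamma'=\gamma_{|I_2|}$. Define finitely supported functions on $R\times\R$ by
\[
p_1(r,c)=\P\Big(\sum_{i\in I_1}a_ir^i=c\Big),\qquad
p_2(r,c)=\P\Big(\sum_{i\in I_2}a_ir^i=c_r-c\Big).
\]
Then $S=\sum p_1p_2$ and $\sum p_1=|R|$. Let $p_j^*(1)\ge p_j^*(2)\ge\cdots$ be the values of $p_j$ in decreasing order, padded with zeros. They are all at most $1/H$. For $H\le m\le H^{5|I_1|/4}$, Lemma~\ref{lem:rich} gives
\[
p_1^*(m)\ll H^{-1}(m/H)^{-\gamma+\ee},\qquad p_2^*(m)\ll H^{-1}(m/H)^{-\gamma'+\ee}.
\]
Let $y$ be a positive integer with $yH\le H^{5|I_1|/4}$. Separate off the $yH$ points where $p_2$ is largest, and use the rearrangement inequality on them. This gives
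\begin{equation}\label{eq:S}
S\le\sum_{m\le yH}p_1^*(m)p_2^*(m)+|R|\,p_2^*(yH)
\ll\frac1H\sum_{n\le y}n^{-\gamma-\gamma'+2\ee}+\frac{|R|}H\,y^{-\gamma'+\ee}.
\end{equation}

If $s=9$, take $y=H^4$ and $\ee=1/100$. Since $\gamma+\gamma'=43/42>1+2\ee$, the sum over $n$ is bounded. Since $4(\gamma'-\ee)>2$, the last term is at most $|R|H^{-3}$.

If $5\le s\le8$, then $\gamma+\gamma'\le1$ and $\theta_s=(1-\gamma-\gamma')/(1-\gamma)$. Take $\ee\le1/10$ and
\[
y=\big\lfloor\min\big(|R|^{1/(1-\gamma)},H^{3/2}\big)\big\rfloor.
\]
As $\gamma\le1/2$ and $\gamma'\ge5/11$, the right side of \eqref{eq:S} is $\ll|R|^{\theta_s+4\ee}H^{-1}+|R|H^{-3/2}$. Now rename $\ee$.
\end{proof}

\subsection{Factors of higher degree}\label{sub:higher}
In this subsection we assume that
\[
I\subset\{1,\dots,d-1\},\qquad s\ge5,\qquad\gcd(\{d\}\cup I)=1.
\]
We fix the coefficients outside $I$, with $a_0\ne0$, and write $f_a=f_0+\sum_{i\in I}a_ix^i$ for $a\in\C^I$. All roots of $f_a$ are nonzero. Let
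\[
\Sigma=\{(a,\alpha)\in\C^I\times\C: f_a(\alpha)=f_a'(\alpha)=0\}.
\]
For $\alpha\ne0$, the two equations can be solved uniquely for any two coefficients $a_i,a_j$, because the relevant determinant is $(j-i)\alpha^{i+j-1}$. Hence $\Sigma\cong\C^\times\times\C^{s-2}$, with $\alpha$ and any $s-2$ of the $a_i$ as coordinates.

The following lemma is a case of Harris's uniform position theorem \cite[Chapter III, \S1]{ACGH}. We include the standard argument.

\begin{lemma}\label{lem:monodromy}
At a generic point $(a,\alpha)\in\Sigma$, the polynomial $f_a$ has one double root and $d-2$ simple roots. The Galois group of $f_a$ over the field $\C(a)$ is $S_d$.
\end{lemma}

\begin{proof}
Put $v(x)=(x^i)_{i\in I}$. We first find a finite set $Z\subset\C$ with this property: if $\alpha\ne\beta$ are roots of some $f_a$ and $v(\beta)=\lambda v(\alpha)$ for a scalar $\lambda$, then $\alpha\in Z$. Indeed, $\zeta=\beta/\alpha$ satisfies $\zeta^i=\lambda$ for all $i\in I$, so there are finitely many possibilities for $(\zeta,\lambda)$. Moreover $\alpha$ is a root of $f_0(\zeta x)-\lambda f_0(x)$. If this polynomial were zero, its constant and leading terms would give $\lambda=\zeta^d=1$. The gcd condition would then force $\zeta=1$, which is false.

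Any three of the vectors $(1,i,i^2)$ are linearly independent. So for $\alpha\ne0$ some combination of the monomials $x^i$, $i\in I$, vanishes to order exactly two at $\alpha$. It follows that $f_a''(\alpha)\ne0$ at a generic point of $\Sigma$, and there the projection $\Sigma\to\C^I$ is an immersion. Suppose that generically there were a second multiple root $\beta$. On some open subset of $\Sigma$ we could choose $\beta$ analytically. Differentiating $f_a(\alpha)=f_a(\beta)=0$ would give $v(\alpha)\cdot\dot a=v(\beta)\cdot\dot a=0$ for all tangent vectors $(\dot a,\dot\alpha)$ to $\Sigma$. These $\dot a$ fill a hyperplane, so $\alpha\in Z$, which is generically false. This proves the first assertion.

At such a point, replace $f_a$ by $f_a+tx^i$ with $i\in I$, and let $t$ go around a small circle. This exchanges two roots and fixes the others, so the Galois group contains a transposition. Next consider the triples $(a,\alpha,\beta)$ for which $f_a(\alpha)=f_a(\beta)=0$ and $v(\alpha),v(\beta)$ are linearly independent. They form an affine bundle over an open subset of $\C^2$, hence an irreducible variety. A generic $f_a$ has no root in $Z$, so all its ordered pairs of distinct roots occur in this variety. The Galois group is therefore $2$-transitive, and so equals $S_d$.
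\end{proof}

Fix $2\le k\le d-2$. Let $\alpha_1,\dots,\alpha_d$ be the roots of $f_a$, regarded as algebraic functions of $a$, and put $\Phi=\alpha_1\cdots\alpha_k$. Below, a subscript $l\in I$ on $\Phi$ or $\Psi$ denotes the derivative with respect to $a_l$.

\begin{lemma}\label{lem:curved}
None of the functions $\Phi_l$, $l\in I$, is zero. There are distinct $e,h,i,j\in I$ such that $\Psi=\Phi_h/\Phi_e$ satisfies $\Phi_i\Psi_j-\Phi_j\Psi_i\ne0$.
\end{lemma}

\begin{proof}
Choose distinct $e,h,l_1,l_2,l_3\in I$. We work near a point of $\Sigma$ as in Lemma~\ref{lem:monodromy}, on the complex manifold $X=\{(a,\alpha):f_a(\alpha)=0\}$. The simple roots at this point extend to holomorphic functions $\beta_1,\dots,\beta_{d-2}$. As coordinates on $\Sigma\subset X$ we use $\alpha$ and the $a_l$ with $l\ne l_2,l_3$.

Move along $\Sigma$ by varying only the coordinate $a_{l_1}$. The monic polynomial $f_a$ changes while its double root does not, so some $\beta_\nu$ is nonconstant. Hence $\prod_{\nu\in J}\beta_\nu$ is nonconstant for some set $J$ of size $k-1$. For otherwise, since $1\le k-1\le d-3$, all ratios $\beta_\mu/\beta_\nu$ would be constant, and then so would every $\beta_\nu^{k-1}$.

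As the Galois group is $S_d$, we may number the roots so that $\Phi=\alpha\prod_{\nu\in J}\beta_\nu$. A simple root $\beta$ satisfies $\partial\beta/\partial a_l=-\beta^l/f_a'(\beta)$. Thus on $X\setminus\Sigma$ we have
\[
-f_a'(\alpha)\frac{\Phi_l}{\Phi}=\alpha^{l-1}+f_a'(\alpha)\sum_{\nu\in J}\frac{\beta_\nu^{\,l-1}}{f_a'(\beta_\nu)}.
\]
The right side is holomorphic across $\Sigma$, and equals $\alpha^{l-1}\ne0$ on $\Sigma$. So $\Phi_l\ne0$, and $\Psi$ extends holomorphically across $\Sigma$ with $\Psi|_\Sigma=\alpha^{h-e}$.

On $\Sigma$, the Jacobian matrix of $(a_e,a_h,\Psi,\Phi)$ with respect to $(a_e,a_h,\alpha,a_{l_1})$ is therefore triangular, and no diagonal entry vanishes identically. So $a_e,a_h,\Psi,\Phi$ satisfy no polynomial relation on $\Sigma$, and hence none on $X$. It follows that $da_e\wedge da_h\wedge d\Phi\wedge d\Psi\ne0$. This says that $\Phi_i\Psi_j-\Phi_j\Psi_i\ne0$ for some distinct $i,j\in I\setminus\{e,h\}$.
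\end{proof}

We combine this with the following result of Raz, Sharir and de Zeeuw.

\begin{theorem}[{\cite[Theorem 1.1]{RSZ}}]\label{thm:RSZ}
Let $W\subset\C^4$ be the zero set of an irreducible polynomial of degree $\delta$ that involves all four variables. Then one of the following holds.
\begin{enumerate}
\item Every product of four sets of size $H$ contains $O_\delta(H^{8/3})$ points of $W$.
\item Near each of its points outside a proper subvariety, $W$ is given by an equation $\varphi_1(x_1)+\dots+\varphi_4(x_4)=0$, where the $\varphi_l$ are analytic and have analytic inverses.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:higher}
Let $2\le k\le d-2$ and let $B\subset\C$ be finite. Under the assumptions of this subsection, the probability that some $k$ of the roots of $f_a$ have their product in $B$ is $O_d(H^{-1}+|B|H^{-4/3})$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curved}, the function
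\[
\Xi=\Phi_e^3\,\Phi_h\Phi_i\Phi_j\,(\Phi_i\Psi_j-\Phi_j\Psi_i)
\]
is nonzero. By the formula for the derivative of a root, $\Xi$ is a polynomial in $\alpha_1,\dots,\alpha_d$ divided by a power of the discriminant, and all degrees involved are $O_d(1)$. Take the product of its conjugates under $S_d$ and multiply by a large enough power of the discriminant. We obtain a nonzero polynomial $\Theta(a)$ of degree $O_d(1)$. Wherever $\Theta\ne0$, the roots are distinct and $\Xi\ne0$ for every numbering of them. The event $\Theta(a)=0$ has probability $O(1/H)$ and does not depend on $B$.

Fix $b\in B$. As in \cite[Definition 2.1]{PX}, put
\[
Q_b(a)=\prod_{|J|=k}\Big(b-\prod_{\nu\in J}\alpha_\nu\Big),
\]
a polynomial in $a$ of degree $O_d(1)$. It suffices to prove that $\P(Q_b=0,\ \Theta\ne0)\ll H^{-4/3}$. Condition on all variables except $a_e,a_h,a_i,a_j$. We may assume that $\Theta$ is not identically zero on the resulting copy of $\C^4$. Then neither is $Q_b$, since no branch of $\Phi$ is locally constant there.

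Let $W$ be one of the $O_d(1)$ irreducible components of $\{Q_b=0\}\subset\C^4$, and suppose that $W\not\subset\{\Theta=0\}$. Near a generic point, $W$ is the smooth level set $\{\Phi=b\}$ of one branch of $\Phi$. Its normal vector $(\Phi_e,\Phi_h,\Phi_i,\Phi_j)$ has no zero entry, so the equation of $W$ involves all four variables.

Suppose that the second case of Theorem~\ref{thm:RSZ} holds, with local equation $\varphi_1(a_e)+\varphi_2(a_h)+\varphi_3(a_i)+\varphi_4(a_j)=0$. Comparing normal vectors gives $\Psi=\varphi_2'(a_h)/\varphi_1'(a_e)$ locally on $W$. The vector field $\Phi_i\,\partial/\partial a_j-\Phi_j\,\partial/\partial a_i$ is tangent to $W$ and annihilates $a_e$ and $a_h$. Hence it annihilates $\Psi$ on $W$, contradicting $\Xi\ne0$. So the first case holds, and $W$ has probability $O(H^{8/3-4})$.
\end{proof}

\section{A general criterion for Galois groups of random polynomials}\label{sec:criterion}

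Let $t=(t_1,\dots,t_m)$, and let $F\in\Z[t][x]$ be monic in $x$ of degree $d$, with discriminant $\Delta(t)\ne0$. Let $E$ be its splitting field over $\Q(t)$ and $G$ its Galois group.

Over the open set $\{\Delta\ne0\}$ of $\A^m_\Z$, a connected component of the scheme of orderings of the roots is an \'etale $G$-torsor $Y$ with function field $E$. Each $t\in\F_p^m$ with $\Delta(t)\ne0$ thus has a Frobenius conjugacy class $\Fr_p(t)\subset G$. For $t\in\Z^m$ with $\Delta(t)\ne0$, the Galois group of $F(t,x)$ is a subgroup $G_t\le G$, defined up to conjugacy. It meets $\Fr_p(t)$ for every $p\nmid\Delta(t)$.

\begin{definition}
An irreducible polynomial $\pi\in\Q[t]$ is \emph{mixed} if it involves at least two of the variables.
\end{definition}

\begin{theorem}\label{thm:general}
Suppose that $G$ is generated by the inertia groups of the places of $E$ above mixed polynomials. Let $t_1,\dots,t_m$ be independent, $H$-spread and supported in $[-M,M]$, where $M\ge3$. Then
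\[
\P\big(\Delta(t)\ne0\text{ and }G_t=G\big)\ge1-O_F\Big(\frac{\log M}{\sqrt H}\Big).
\]
\end{theorem}

The hypothesis cannot be dropped: $x^2-t_1t_2$ is always reducible if $t_1,t_2$ are supported on squares.

The proof needs a bilinear estimate. A single use of Cauchy--Schwarz, as in Tao's algebraic regularity lemma \cite{Tao}, would give $p^{3/4}$ in place of $\sqrt p$ below. To avoid this loss we use the complexity $c(\cdot)$ of Sawin, Forey, Fres\'an and Kowalski \cite[Theorem 1.1 and the definitions preceding it]{QST}. It is defined for bounded constructible $\Ql$-complexes on affine spaces. It dominates the total dimension of the generic stalk, is unchanged by shifts and twists, and does not increase on passing to a direct summand. For a polynomial map $g$ between affine spaces, it satisfies
\begin{equation}\label{eq:QST}
c(\mathcal A\otimes\mathcal B)\ll c(\mathcal A)c(\mathcal B),\qquad c(g^*\mathcal A)\ll c(\mathcal A),\qquad c(Rg_!\mathcal A)\ll c(\mathcal A).
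\end{equation}
The constants depend only on the dimensions and on the degree of $g$. Taking $g$ constant shows that every stalk of $\mathcal A$ has total dimension $O(c(\mathcal A))$.

\begin{lemma}\label{lem:norm}
Under the hypothesis of Theorem~\ref{thm:general}, let $\chi\ne1$ be an irreducible character of $G$. One can relabel the variables as $t=(y,z,u)$, with $u$ an $(m-2)$-tuple, and find a nonzero $B_\chi\in\Z[u]$ such that the following holds. If $p$ is prime, $u\in\F_p^{m-2}$ and $B_\chi(u)\ne0$, then the matrix
\[
K=\big(\chi(\Fr_p(y,z,u))\big)_{y,z\in\F_p},
\]
with entries $0$ where $\Delta=0$, has operator norm $O_F(\sqrt p)$.
\end{lemma}

\begin{proof}
\emph{Step 1: two generic columns are unrelated.}
The representation $\rho$ with character $\chi$ is nontrivial on an inertia group above some mixed $\pi$. Let $y,z$ be two variables occurring in $\pi$. Let $N$ be the subgroup generated by all inertia groups above $\pi$. It is normal and $\rho$ is irreducible, so $\rho$ has no nonzero $N$-invariant vector.

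Given $(z,z',u)$, the restrictions of $Y$ to the lines $(\cdot,z,u)$ and $(\cdot,z',u)$ form a $G\times G$-torsor over an open subset of the $y$-line. Let $\Gamma\le G\times G$ be its geometric monodromy group. Take first $(z,z',u)$ to be the generic point, in characteristic zero. As $\pi$ involves $z$, no root $y$ of $\pi(y,z,u)$ is a root of $\Delta(y,z',u)$. So the second cover is unramified at these roots. Inertia groups are unchanged by extension of the constant field, so the inertia groups of $\Gamma$ above these roots are the groups $U\times1$, where $U$ runs over the inertia groups above $\pi$. Hence $\Gamma\supset N\times1$.

This inclusion says that the torsor and its quotient by $N\times1$ have the same number of geometric connected components. Both numbers are constant on a neighbourhood of the generic point of $\operatorname{Spec}\Z[z,z',u]$, by \cite[9.7.8]{EGA}. So there is a nonzero $B_1\in\Z[z,z',u]$ such that $\Gamma\supset N\times1$ at every geometric point where $B_1\ne0$, in any characteristic. Exchanging $y$ and $z$ gives $B_2\in\Z[y,y',u]$ with the symmetric property. Regard $B_1,B_2$ as polynomials in their first two variables, and let $B_\chi\in\Z[u]$ be the product of one nonzero coefficient of each.

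\emph{Step 2: a vanishing statement.}
Fix $p,u$ as in the lemma, a prime $\ell\ne p$ and an isomorphism $\Ql\cong\C$. Let $\cK$ be the sheaf on $\A^2_{\F_p}$ with trace function $K$ that is obtained from $Y$ and $\rho$ and extended by zero. It is pointwise pure of weight $0$. Write $\cK_z$ for its restriction to the $y$-line above $z\in\overline\F_p$. If $B_1(z,z',u)\ne0$, the generic stalks of $\cK_z$ and $\cK_{z'}$ have no irreducible constituent in common. Indeed, $N\times1$ has no invariants on the first and acts trivially on the second.

We claim that, for every constructible sheaf $\mathcal F$ on the $y$-line,
\begin{equation}\label{eq:vanish}
H^2_c\big(\A^1_{\overline\F_p},\mathcal F\otimes\cK_z\big)=0\quad\text{for all but finitely many }z\in\overline\F_p.
\end{equation}
Up to a twist, this group is the space of coinvariants of the generic stalk. If it is nonzero, then $\cK_z$ generically shares a constituent with the dual of $\mathcal F$. If this happened for infinitely many $z$, one constituent would occur in $\cK_z$ for all $z$ in an infinite set. That set contains $z,z'$ with $B_1(z,z',u)\ne0$, a contradiction.

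\emph{Step 3: iteration.}
Call a complex $\mathcal A$ on $\A^1_{\F_p}$ \emph{admissible} if it is mixed of weights $\le0$, its cohomology sheaves $\mathcal H^b(\mathcal A)$ vanish for $b>0$, and $\mathcal H^0(\mathcal A)$ has finite support. All Frobenius eigenvalues on its stalks then have absolute value at most $1$. Put
\[
T\mathcal A=R\,\mathrm{pr}_{z!}\big(\mathrm{pr}_y^*\mathcal A\otimes\cK\big)[1](1/2).
\]
We claim that $T$ preserves admissibility. The weight condition follows from Deligne's theorem \cite[3.3.1]{Del} that direct images with compact support do not increase weights. The stalk $\mathcal H^n(T\mathcal A)_z$ is built from subquotients of twists of the groups $H^a_c(\A^1_{\overline\F_p},\mathcal H^b(\mathcal A)\otimes\cK_z)$ with $a+b=n+1$. Such a group vanishes unless $a=b=0$, or $a\le2$ and $b\le-1$. So the stalk is zero for $n>0$. For $n=0$ only $(a,b)=(2,-1)$ contributes, and \eqref{eq:vanish} proves the claim.

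The same holds for the transform $T'$ from the $z$-line to the $y$-line defined using $\bar\chi$. By the trace formula, $T'T$ acts on trace functions as the positive semidefinite matrix $\Lambda=p^{-1}\overline KK^{\mathsf T}$. The largest eigenvalue of $\Lambda$ is $\|K\|^2/p$.

Let $\sigma:\A^d\to\A^d$ send roots to coefficients, let $\kappa:\A^2\to\A^d$ send $(y,z)$ to the coefficients of $F(y,z,u,x)$, and let $j:\mathbb G_m\to\A^1$ be the inclusion. The sheaves attached to $\chi$ and $\bar\chi$ are each direct summands of $\kappa^*\sigma_!\Ql\otimes\Delta^*j_!\Ql$. By \eqref{eq:QST} they have complexity $O_F(1)$. A second use of \eqref{eq:QST} gives $c(T'T\mathcal A)\le Cc(\mathcal A)$, with $C$ depending only on $F$.

Now apply $(T'T)^n$ to the skyscraper sheaf at a point of $\F_p$, which is admissible. It follows that all entries of $\Lambda^n$ are $O(C^n)$. Therefore
\[
(\|K\|^2/p)^n\le\operatorname{tr}\Lambda^n\ll pC^n.
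\]
Letting $n\to\infty$ gives $\|K\|^2\le Cp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $H$ is large in terms of $F$. Put $X=\sqrt H\log M$, and let $\cP$ be the set of primes in $(X,2X]$. Then $|\cP|\gg X/\log X$. Also $\log X\ll\log M$, because $H\le2M+1$. A nonzero integer of size $M^{O(1)}$ is divisible by at most
\begin{equation}\label{eq:few}
O(\log M/\log X)=O\big(|\cP|/\sqrt H\big)
\end{equation}
primes of $\cP$.

For each irreducible $\chi\ne1$, put $\chi_p(t)=\chi(\Fr_p(t))$ if $p\nmid\Delta(t)B_\chi(t)$, and $\chi_p(t)=0$ otherwise. Let $S_\chi(t)=\sum_{p\in\cP}\chi_p(t)$ and $D=\Delta\prod_{\chi\ne1}B_\chi$. We discard the event $D(t)=0$, which has probability $O(1/H)$.

Suppose that $D(t)\ne0$ and $G_t\ne G$. By Jordan's theorem, $G_t$ misses the conjugacy class of some $g\in G$. For $p\nmid D(t)$, orthogonality of characters gives $\sum_{\chi\ne1}\overline{\chi(g)}\chi_p(t)=-1$. Summing over $p\in\cP$ and using \eqref{eq:few}, we find that $|S_\chi(t)|\gg|\cP|$ for some $\chi\ne1$. By Markov's inequality it suffices to show, for each such $\chi$, that
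\begin{equation}\label{eq:moment}
|\cP|^{-2}\,\E|S_\chi|^2\ll(\log M)/\sqrt H.
\end{equation}

Write $t=(y,z,u)$ as in Lemma~\ref{lem:norm}, and let $y',z'$ be independent copies of $y,z$. Let $p\ne q$ be in $\cP$, and condition on $u$. As a matrix indexed by $y,z$ modulo $pq$, the function $\chi_p\overline{\chi_q}$ is either zero or the tensor product of two matrices of norm $O(\sqrt X)$. The law of $y$ modulo $pq$ has squared $\ell^2$-norm $\P(pq\mid y-y')$, and likewise for $z$. Hence
\[
|\E\chi_p\overline{\chi_q}|\ll X\big(\P(pq\mid y-y')+\P(pq\mid z-z')\big).
\]
We have $\P(y=y')\le1/H$. If $y\ne y'$, then by \eqref{eq:few} only $O(|\cP|^2/H)$ products $pq$ divide $y-y'$. So $\sum_{p\ne q}\P(pq\mid y-y')\ll|\cP|^2/H$, and the same holds for $z$. Adding the terms $p=q$, we obtain
\[
|\cP|^{-2}\,\E|S_\chi|^2\ll\frac{\log X}{X}+\frac XH\ll\frac{\log M}{\sqrt H},
\]
which is \eqref{eq:moment}.
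\end{proof}

\section{Models of random polynomials}\label{sec:models}

\subsection{Models with spread coefficients}
The following standard fact reduces spread variables to uniform ones.

\begin{lemma}\label{lem:mixture}
Every $H$-spread law is a mixture of uniform laws on sets of $H$ integers.
\end{lemma}

\begin{proof}
Partition $[0,1)$ into half-open intervals, one for each atom, with lengths equal to the masses. For $\xi\in[0,1/H)$, the points $\xi+j/H$ with $0\le j<H$ lie in distinct intervals, so they select $H$ distinct integers. Averaging the uniform law on these integers over $\xi$ recovers the given law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Condition on the coefficients outside $I$, and suppose that $a_0\ne0$. By Lemma~\ref{lem:mixture} we may take the $a_i$, $i\in I$, to be independent and uniform on sets of size $H$. Let $B$ be the set of the $2\tau(a_0)$ integer divisors of $a_0$. If $f$ is reducible, then either it has a root in $B$, or for some $2\le k\le d-2$ it has $k$ roots with product in $B$.

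By Proposition~\ref{prop:higher}, the second event has probability $O(H^{-1}+\tau(a_0)H^{-4/3})$. For the first, apply Proposition~\ref{prop:linear} with $R=B$ and $c_r=-f_0(r)$. Now average over the coefficients outside $I$. In part (2) we use $\tau(a_0)\ge1$ and Jensen's inequality $\E[\tau(a_0)^{\theta_s+\ee}\mathbf 1_{a_0\ne0}]\le\tau_0^{\theta_s+\ee}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The claimed bound is an affine function of $\tau_0$. So by Lemma~\ref{lem:mixture} we may take every $a_i$ to be uniform on a set $A_i$ of size $H$. Then $\P(a_0=0)\le1/H$. Factors of degree between $2$ and $d-2$ are handled as in the previous proof, with $I=\{1,\dots,d-1\}$.

For linear factors we also use the randomness of $a_0$. Let $R$ be the set of integers dividing some nonzero element of $A_0$, so that $|R|\le2\tau_0H$. Apply Proposition~\ref{prop:linear} with $I=\{0,\dots,d-1\}$ and $c_r=-r^d$. It shows that $f$ has a root in $R$ with probability $O(H^{-1}+\tau_0H^{-2})$. This proves the first assertion.

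For the second, recall Wigert's bound $\max_{n\le x}\log\tau(n)\le(\log2+o(1))\log x/\log\log x$. It gives $\tau_0\le H^{\frac25\log2+o(1)}\ll H^{1/3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:galois}]
Let $\pi$ be a mixed factor of $\Delta$ of odd multiplicity. It ramifies in $\Q(t)(\sqrt\Delta)$, so each inertia group above $\pi$ contains an odd permutation. These inertia groups generate a normal subgroup of $S_d$ not contained in $A_d$, which must be $S_d$. Thus Theorem~\ref{thm:general} applies. The generic monic polynomial has Galois group $S_d$, and its discriminant is irreducible and involves both $a_0$ and $a_1$. This gives the last assertion.
\end{proof}

\begin{remark}
For $d\ge12$, Pham and Xu \cite[Remark 3.4]{PX} consider Rivin's resolvent, whose roots are the products of six roots of $f$, and point out that their non-degeneracy condition fails for it. Theorem~\ref{thm:general} does apply to this resolvent. Its hypothesis depends only on the splitting field, which is that of the generic polynomial.
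\end{remark}

\subsection{Models of small degree}

\begin{proposition}\label{prop:small}
For $d=2,3$ and all large $H$, there are independent $H$-spread coefficients with $|a_i|\le H^3$ for which $\P(f\text{ is reducible})\gg(\log\log H)/H$. So neither assertion of Theorem~\ref{thm:main} holds in these degrees.
\end{proposition}

\begin{proof}
For $d=2$ this is classical. Take $a_0,a_1$ uniform in $[-H,H]$, and count the $\gg H\log H$ polynomials $(x-u)(x+v)$ with $u,v\ge1$ and $uv\le H$.

For $d=3$, let $N$ be the product of the primes up to $\frac12\log H$, so that $N\le H$. Let $a,b,c$ be independent and uniform in $[-H,H]$, and put $f(x)=x^3+ax^2+Nbx+N^2c$. Then $f(Ny)=N^2(Ny^3+ay^2+by+c)$. Take a positive divisor $v$ of $N$, an integer $1\le u\le v$ coprime to $v$, and integers $1\le e,e'\le H/v$. In the product
\[
(vy-u)\Big(\frac Nvy^2+ey+e'\Big)=Ny^3+\Big(ve-\frac{uN}v\Big)y^2+(ve'-ue)y-ue',
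\]
the last three coefficients lie in $[-H,H]$. A cubic together with its root $u/v$ determines $(u,v,e,e')$, so each cubic arises at most three times. With $\phi$ denoting Euler's function, the number of reducible $f$ is therefore
\[
\gg H^2\sum_{v\mid N}\frac{\phi(v)}{v^2}=H^2\prod_{p\mid N}\Big(1+\frac{p-1}{p^2}\Big)\gg H^2\log\log H,
\]
by Mertens' theorem. In both examples $\tau_0=H^{o(1)}$.
\end{proof}

\begin{remark}\label{rem:height}
Removing all dependence on $M$ from Theorem~\ref{thm:galois} leads to a Diophantine problem already for $d=2$. Erd\H os and Rosenfeld \cite{ER} conjectured that for every $H$ there are $H$ positive integers $n$ whose sets $\{|u-v|:uv=n\}$ have $H$ elements in common. This would give two sets of size $H$ on which $x^2+a_1x+a_0$ is always reducible. Any bound that tends to zero with $1/H$, uniformly in $M$, would therefore disprove their conjecture.
\end{remark}

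\end{document}
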